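\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\betaH}{\beta\HH}
\newcommand{\Hstar}{\HH^*}
\newcommand{\Mstar}{\MM^*}
\newcommand{\Nstar}{\N^*}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\frakA}{\mathfrak{A}}
\newcommand{\cee}{\mathfrak{c}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\OCA}{\mathsf{OCA}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\preim}{^\gets}
\let\phi\varphi
\let\epsilon\varepsilon

\newtheorem{theorem}{Theorem}[section]
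\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Separable remainders and the universality of $\HH^*$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the \v{C}ech-Stone remainder of the half line maps onto every
separable continuum if and only if it maps onto every continuum of
weight~$\cee$, and that it can do so with $\cee$ arbitrarily large.
\end{abstract}

\subjclass[2020]{Primary: 54F15. Secondary: 03C20, 03E35, 54A35, 54D40, 54D65}
\keywords{separable continuum, universal continuum, continuous image, $\Hstar$,
reduced power, iterated forcing}

\maketitle

\section*{Introduction}

The remainders of the half line $\HH=[0,\infty)$ are the continuous images of
its \v{C}ech-Stone remainder~$\Hstar$. As in~\cite{DH08} we call them
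$\Hstar$-images, and we speak of $\Nstar$-images in the same way.
An $\Hstar$-image is a continuum, that is, a compact connected Hausdorff space,
and its weight is at most~$\cee$.
The basic problem is to what extent the converse holds.
We say that $\Hstar$ is \emph{universal} if it maps onto every continuum of
weight at most~$\cee$, and that $\Nstar$ is universal if it maps onto every
non-empty compact Hausdorff space of weight at most~$\cee$.

Parovi\v{c}enko's theorem~\cite{Par} makes $\Nstar$ universal under the
Continuum Hypothesis~($\CH$).
Aarts and Van Emde Boas~\cite{AvEB} showed that metric continua are
$\Hstar$-images. Dow and Hart~\cite{DH01} extended this to continua of
weight~$\aleph_1$ and, under Martin's Axiom~($\MA$), to those of weight less
than~$\cee$. So $\CH$ makes $\Hstar$ universal too.
They also showed that universality fails in the Cohen model and under the
Proper Forcing Axiom~($\PFA$), and later that a first-countable continuum can
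witness the failure~\cite{DH15}.

Separable compact spaces are $\Nstar$-images for trivial reasons.
In contrast, Dow and Hart found in~\cite{DH08} a separable continuum that is not
an $\Hstar$-image if the Open Colouring Axiom~($\OCA$) holds.
Their proof rests on the rigidity that $\OCA$ imposes on maps defined
on~$\Nstar$, and it does not tell us what happens in other models.
As far as we know, $\CH$ has been the only hypothesis known to make $\Hstar$
universal, or even to make every separable continuum an $\Hstar$-image.

Our first result is that the separable case is the whole problem.
We prove in $\ZFC$ that \emph{every separable continuum is an $\Hstar$-image if
and only if $\Hstar$ is universal} (Theorem~\ref{thm.equiv}).
It is enough to test the spaces obtained from $\betaH$ by attaching one arc at
a point of~$\Nstar$.
It follows that there is a separable non-image in every model in which $\Nstar$
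is not universal. This covers $\OCA$, the Cohen model and many others.

Our second result is that universality does not require~$\CH$.
For every uncountable $\kappa$ with $\kappa^{<\kappa}=\kappa$ \emph{there is a
ccc forcing extension in which $\cee=\kappa$ and $\Hstar$ is universal}
(Theorem~\ref{thm.universal}).
In that model $\MA$ holds for Knaster partial orders.
The corresponding results for linear orders and for~$\Nstar$ are due to
Laver~\cite{Laver} and to Baumgartner, Frankiewicz and Zbierski~\cite{BFZ}.
We follow their plan of building a saturated object in a finite-support
iteration, but we carry it out for an arbitrary countable structure.
The outcome is a general compactness principle (Theorem~\ref{thm.asymptotic}).
It also shows that Brian's characterization~\cite{Brian} of the quotients of
the shift on~$\Nstar$ under~$\CH$ can hold with $\cee$ arbitrarily large.

Section~\ref{sec.prelim} collects what we need about $\Hstar$ and its
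subcontinua. Section~\ref{sec.separable} contains the reduction to separable
continua and Section~\ref{sec.model} the forcing construction.
In Section~\ref{sec.remarks} we treat the shift and state two questions.

\section{Preliminaries}
\label{sec.prelim}

\subsection*{The continua $\II_u$}

We identify $\N$ with~$\omega$.
For a closed subset $F$ of a normal space $X$ we identify $\beta F$ with the
closure of $F$ in~$\beta X$ and put $F^*=\beta F\setminus F$.
In particular $\Nstar\subseteq\Hstar$.

Let $\II=[0,1]$ and $\MM=\omega\times\II$, and let $\pi:\MM\to\omega$ be the
projection. For $u\in\Nstar$ put $\II_u=\beta\pi\preim(u)$.
This set meets $(\omega\times\{0\})^*$ in a single point~$0_u$ and
$(\omega\times\{1\})^*$ in a single point~$1_u$.
Since $\MM$ embeds as a closed set in~$\HH$, every $\II_u$ embeds in~$\Hstar$.
We use two facts from Hart's survey~\cite{Hart}; see also
\cite[Section~1]{DH08}.

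\begin{proposition}\label{prop.Iu}
Every $\II_u$ is a continuum, and no proper subcontinuum of\/ $\II_u$ contains
both $0_u$ and~$1_u$. \qed
\end{proposition}

\begin{proposition}\label{prop.intervals}
If $F$ and $G$ are disjoint closed subsets of\/~$\Hstar$ then there is a set
$J\subseteq\HH$, the union of a discrete sequence of non-degenerate compact
intervals, with $F\subseteq J^*$ and $J^*\cap G=\emptyset$. \qed
\end{proposition}

\subsection*{Between $\Mstar$ and $\Hstar$}

The first of the following lemmas is implicit in~\cite{DH01}.

\begin{lemma}\label{lemma.glue}
If there is a continuous surjection $g:\Mstar\to Z$ that is constant on
$(\omega\times\{0\})^*$ then $Z$ is an $\Hstar$-image.
\end{lemma}

\begin{proof}
Let $z$ be the constant value.
Put $F=\bigcup_n[4n,4n+2]$ and $G=\bigcup_n[4n+2,4n+4]$, and define
$q:F\to\MM$ by $q(4n+1\pm t)=\langle n,1-t\rangle$ for $t\in\II$.
Then $\beta q$ maps $F^*$ onto~$\Mstar$, and it maps $F^*\cap G^*=(F\cap G)^*$
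into $(\omega\times\{0\})^*$.
So the map that equals $g\circ\beta q$ on~$F^*$ and has the value $z$ on~$G^*$
is a continuous surjection from $\Hstar$ onto~$Z$.
\end{proof}

\begin{lemma}\label{lemma.cross}
Let $Y$ be an $\Hstar$-image and let $f:Y\to\R$ be a continuous function that
takes a value below~$0$ and a value above~$1$.
Then there is a continuous map $g:\Mstar\to Y$ such that $0\le f\circ g\le1$,
and $f(g(0_v))=0$ and $f(g(1_v))=1$ for all $v\in\Nstar$.
\end{lemma}

\begin{proof}
Let $h:\Hstar\to Y$ be a continuous surjection and extend $f\circ h$ to a
continuous function $\tilde f$ on~$\betaH$.
Both $\{t\in\HH:\tilde f(t)<0\}$ and $\{t\in\HH:\tilde f(t)>1\}$ are unbounded.
Hence there are $a_0<b_0<a_1<b_1<\cdots$, tending to infinity, such that
$\tilde f(a_n)=0$, $\tilde f(b_n)=1$ and $0\le\tilde f\le1$ on~$[a_n,b_n]$.
Put $e(n,t)=a_n+t(b_n-a_n)$ and $g=h\circ(\beta e\restr\Mstar)$.
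\end{proof}

\subsection*{Paths in a cube}

Let $Z$ be a subcontinuum of a cube~$\II^S$ and fix $z\in Z$.
For a finite $E\subseteq S$ let $\pi_E$ be the projection onto~$\II^E$.
We write $d$ for the maximum metric on~$\II^E$ and $d_H$ for the associated
Hausdorff metric.
A path $\gamma:\II\to\II^S$ is a point of the product $C(\II,\II)^S$, in which
each factor has the uniform topology.
For $\epsilon>0$ let $O(E,\epsilon)$ be the set of paths $\gamma$ that satisfy
$$
d_H\bigl(\pi_E[\gamma[\II]],\pi_E[Z]\bigr)<\epsilon
\quad\text{and}\quad
d\bigl(\pi_E(\gamma(0)),\pi_E(z)\bigr)<\epsilon .
$$
These sets are open, and they shrink as $E$ grows and $\epsilon$ decreases.
They are also non-empty, by the argument of~\cite{AvEB}.
Indeed, the metric continuum $\pi_E[Z]$ contains a finite
$\frac\epsilon2$-dense sequence that starts at $\pi_E(z)$ and whose consecutive
terms are less than $\frac\epsilon2$ apart; join these terms by line segments.

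\begin{lemma}\label{lemma.paths}
Let $\langle\gamma_n:n\in\omega\rangle$ be a sequence of paths and define
$\gamma:\MM\to\II^S$ by $\gamma(n,t)=\gamma_n(t)$.
If $u\in\Nstar$ contains all the sets $\{n:\gamma_n\in O(E,\epsilon)\}$ then
$\beta\gamma[\II_u]=Z$ and $\beta\gamma(0_u)=z$.
\end{lemma}

\begin{proof}
By compactness $\beta\gamma[\II_u]=\bigcap_{U\in u}\cl\gamma[U\times\II]$.
Each $U\in u$ meets all the given sets, so $Z\subseteq\cl\gamma[U\times\II]$.
Conversely, taking $U=\{n:\gamma_n\in O(E,\epsilon)\}$ we see that every point
of $\pi_E[\beta\gamma[\II_u]]$ is within $\epsilon$ of~$\pi_E[Z]$.
As $E$ and $\epsilon$ are arbitrary and $Z$ is closed, we get
$\beta\gamma[\II_u]\subseteq Z$.
Finally $\beta\gamma(0_u)$ is the $u$-limit of the points~$\gamma_n(0)$, which
is~$z$.
\end{proof}

\section{The separable case}
\label{sec.separable}

\subsection*{The test spaces}

For $u\in\Nstar$ we attach an arc to $\betaH$ at the point~$u$:
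$$
W_u=(\betaH\times\{0\})\cup(\{u\}\times\II)\subseteq\betaH\times\II .
$$
This is a separable continuum.
Its two pieces are $\Hstar$-images; for $\betaH$ this is noted in the
introduction of~\cite{DH08}.
But a map from $\Hstar$ onto~$W_u$ has to reach the arc, and we show that on
the way it must run through a copy of~$\II_u$.

\begin{proposition}\label{prop.whisker}
Let $u\in\Nstar$. Then $W_u$ is an $\Hstar$-image if and only if\/ $\II_u$ is.
\end{proposition}

\begin{proof}
For one direction we show that $\II_u$ maps onto~$W_u$.
Define $e:\MM\to\betaH\times\II$ by $e(n,t)=\langle 2nt,0\rangle$ if
$t\le\frac12$ and $e(n,t)=\langle n,2t-1\rangle$ if $t\ge\frac12$.
Then $\beta e[\II_u]$ is a subcontinuum of~$W_u$ that contains
$\langle0,0\rangle$ and~$\langle u,1\rangle$.
The points that separate these two in~$W_u$ form a dense set, so
$\beta e[\II_u]=W_u$.

Now assume that $W_u$ is an $\Hstar$-image.
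Let $\rho:\betaH\to[0,\frac12]$ be the continuous extension of the function that
assigns to $t\in\HH$ its distance to~$\omega$. Note that $\rho(u)=0$.
Define $f:W_u\to\R$ by
$$
f(x,s)=\tfrac12-\tfrac32\rho(x)+s .
$$
This function takes the values $-\frac14$ and~$\frac32$, so
Lemma~\ref{lemma.cross} provides a map $g:\Mstar\to W_u$.
Let $g_1:\Mstar\to\betaH$ be its first coordinate.
On $\betaH\times\{0\}$ we have $f\le\frac12$, and on the arc we have
$f\ge\frac12$ and $\rho=0$. Therefore
$$
\rho\circ g_1\le\tfrac13,\qquad
\rho(g_1(0_v))=\tfrac13,\qquad
g_1(1_v)=u\qquad(v\in\Nstar).
$$

Let $F=\{t\in\HH:\rho(t)\le\frac25\}$ and define $q:F\to\MM$ by
$$
q(t)=\bigl\langle n,\min\{1,4|t-n|\}\bigr\rangle
\quad\text{if } |t-n|\le\tfrac25 .
$$
The range of $g_1$ is contained in~$\beta F$, so we can form the map
$k=\beta q\circ g_1:\Mstar\to\beta\MM$.

Fix $v\in\Nstar$. Since $q(n)=\langle n,0\rangle$ for all~$n$, we have
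$k(1_v)=\beta q(u)=0_u$.
The map $\beta\pi\circ k$ is constant on the connected set~$\II_v$, and so
$k[\II_v]\subseteq\II_u$.
The point $g_1(0_v)$ is in the closure of $\{t\in F:\rho(t)>\frac14\}$, a set
that $q$ maps into $\omega\times\{1\}$. Hence $k(0_v)=1_u$.
By Proposition~\ref{prop.Iu} we get $k[\II_v]=\II_u$.

Thus $k$ maps $\Mstar$ onto~$\II_u$ and is constant on $(\omega\times\{0\})^*$.
Now apply Lemma~\ref{lemma.glue}.
\end{proof}

\subsection*{The reduction}

Dow and Hart showed in~\cite{DH01} that a $\cee$-saturated ultrafilter gives
rise to a universal continuum. Such ultrafilters need not exist.
If we let the ultrafilter depend on the continuum then a standard density
argument works in~$\ZFC$.

\begin{proposition}\label{prop.onto}
Every continuum of weight at most~$\cee$ is a continuous image of\/ $\II_u$ for
some $u\in\Nstar$.
\end{proposition}

\begin{proof}
Embed the continuum in~$\II^{\cee}$.
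By the Hewitt-Marczewski-Pondiczery theorem \cite[2.3.15]{Eng} the space
$C(\II,\II)^{\cee}$ is separable.
Let $\langle\gamma_n:n\in\omega\rangle$ list a dense subset, with each term
repeated infinitely often.
The sets $\{n:\gamma_n\in O(E,\epsilon)\}$ are infinite and form a filter base,
so some $u\in\Nstar$ contains them all.
Lemma~\ref{lemma.paths} applies to this~$u$.
\end{proof}

\begin{theorem}\label{thm.equiv}
The following statements are equivalent.
\begin{enumerate}
\item Every separable continuum is an $\Hstar$-image.
\item Every Hausdorff space that is the union of two intersecting
      $\Hstar$-images is an $\Hstar$-image.
\item Every $W_u$ is an $\Hstar$-image.
\item Every subcontinuum of\/ $\Hstar$ is an $\Hstar$-image.
\item Every $\II_u$ is an $\Hstar$-image.
\item Every continuum of weight at most~$\cee$ is an $\Hstar$-image.
\end{enumerate}
\end{theorem}

\begin{proof}
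The spaces in (1), (2) and~(4) are continua of weight at most~$\cee$, so (6)
implies these three statements.
Each of (1) and~(2) implies~(3), and (4) implies~(5).
By Proposition~\ref{prop.whisker}, (3) implies~(5).
By Proposition~\ref{prop.onto}, (5) implies~(6).
\end{proof}

The passage from intervals to their components in the next proof is the one
used at the end of the main argument of~\cite{DH08}.

\begin{corollary}\label{cor.Nstar}
If every separable continuum is an $\Hstar$-image then $\Nstar$ is universal.
\end{corollary}

\begin{proof}
Every compact Hausdorff space of weight at most~$\cee$ is a continuous image of
a closed subset of~$2^{\cee}$.
So let $X$ be a non-empty closed subset of~$2^{\cee}$, and let $C$ be the cone
obtained from $X\times\II$ by collapsing $X\times\{0\}$ to a point~$c$.
By Theorem~\ref{thm.equiv} there is a continuous surjection $h:\Hstar\to C$.
Apply Proposition~\ref{prop.intervals} to $h\preim[X\times\{1\}]$ and
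$h\preim(c)$, and identify the resulting set~$J$ with~$\MM$.
Composing $h$ with the projection of $C\setminus\{c\}$ onto~$X$ gives a
continuous surjection from $\Mstar$ onto~$X$.
As $X$ is zero-dimensional, this map is constant on each~$\II_v$.
It therefore factors through the quotient map $\beta\pi:\Mstar\to\Nstar$.
\end{proof}

\section{Universality without $\CH$}
\label{sec.model}

\subsection*{Asymptotic solutions}

Fix a countable structure $\frakA$ for a countable first-order language, and let
$A$ be its universe.
A \emph{system} over~$\frakA$ is a set of formulas whose free variables, the
unknowns, come from a set of arbitrary size.
It is \emph{finitely solvable} if each of its finite subsets has a solution
in~$\frakA$.
An \emph{asymptotic solution} is a sequence of assignments of elements of~$A$ to
the unknowns such that every formula of the system is satisfied by all but
finitely many of these assignments.

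A partial order is \emph{Knaster} if each of its uncountable subsets has an
uncountable subset of pairwise compatible elements.
For the standard facts on ccc iterations we refer to
\cite[Chapter~VIII]{Kunen}.

\begin{theorem}\label{thm.asymptotic}
Let $\kappa$ be an uncountable cardinal with $\kappa^{<\kappa}=\kappa$.
There is a ccc forcing extension in which $\cee=\kappa$, Martin's Axiom holds for
Knaster partial orders, and every finitely solvable system of at most $\cee$
formulas over~$\frakA$ has an asymptotic solution.
\end{theorem}

In particular, in this extension every model of the theory of~$\frakA$ of size at
most~$\cee$ embeds in the reduced power $\frakA^\omega/\mathit{fin}$: apply the
theorem to its diagram. We first derive the topological consequence.

\begin{theorem}\label{thm.universal}
Let $\kappa$ be an uncountable cardinal with $\kappa^{<\kappa}=\kappa$.
There is a ccc forcing extension in which $\cee=\kappa$, Martin's Axiom holds for
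Knaster partial orders, and every continuum of weight at most~$\cee$ is an
$\Hstar$-image.
\end{theorem}

\begin{proof}
Let $A$ be the set of non-empty finite sequences of rationals from~$\II$, and
let $\frakA$ be $A$ with all its arithmetically definable relations.
This structure is not changed by forcing.
Work in the extension given by Theorem~\ref{thm.asymptotic}.

A sequence $\langle q_0,\dots,q_l\rangle\in A$ codes the piecewise linear
function with value $q_j$ at~$j/l$, or the constant~$q_0$ if $l=0$.
These functions are dense in~$C(\II,\II)$.
Let $Z\subseteq\II^{\cee}$ be a continuum and fix $z\in Z$.
Take unknowns $x_\alpha$ for $\alpha<\cee$, so that an assignment codes a
path~$\gamma$ in~$\II^{\cee}$.

For each finite $E\subseteq\cee$ and each rational $\epsilon>0$ choose a finite
set~$R$ of rational points of~$\II^E$ with $d_H(R,\pi_E[Z])<\epsilon$, and a
rational point~$r$ with $d(r,\pi_E(z))<\epsilon$. The condition
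$$
d_H\bigl(\pi_E[\gamma[\II]],R\bigr)<2\epsilon
\quad\text{and}\quad
d\bigl(\pi_E(\gamma(0)),r\bigr)<2\epsilon
$$
is an arithmetical relation between the $x_\alpha$ with $\alpha\in E$.
It holds if $\gamma\in O(E,\epsilon)$, and it implies $\gamma\in O(E,3\epsilon)$.

Finitely many of the sets $O(E,\epsilon)$ have a non-empty open intersection,
which contains a coded path. So these conditions form a finitely solvable system.
An asymptotic solution gives paths~$\gamma_n$ such that each $O(E,\epsilon)$
contains all but finitely many of them.
Lemma~\ref{lemma.paths} then applies to every $u\in\Nstar$.
It yields a map from $\Mstar$ onto~$Z$ that is constant on
$(\omega\times\{0\})^*$, and Lemma~\ref{lemma.glue} finishes the proof.
\end{proof}

In the rest of this section $\frakA$ is again arbitrary and we prove
Theorem~\ref{thm.asymptotic}.

\subsection*{Convergent families}

For a tuple $\bar f=\langle f_1,\dots,f_m\rangle$ of elements of~$A^\omega$ we
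write $\bar f(k)=\langle f_1(k),\dots,f_m(k)\rangle$.
A family $\calF\subseteq A^\omega$ is \emph{convergent} if for every
formula~$\phi$ and every tuple~$\bar f$ from~$\calF$ the truth value of
$\phi(\bar f(k))$ in~$\frakA$ is eventually constant.
If that value is `true' we say that $\phi(\bar f)$ holds \emph{in the limit}.

Let $\calF$ be convergent.
For a finite set~$\Psi$ of formulas and a tuple~$\bar f$ from~$\calF$, the set of
\emph{errors} $\Err(\Psi,\bar f)$ consists of those~$k$ at which some
$\psi\in\Psi$ has a truth value at~$\bar f(k)$ that differs from its value in the
limit. This set is finite.
Two tuples $\bar f$ and~$\bar f'$ of the same length are \emph{$\Psi$-close} if
$$
\bar f(k)=\bar f'(k)\quad\text{for all }k\in\Err(\Psi,\bar f\bar f').
$$
Here $\bar f\bar f'$ is the concatenation, and the formulas in $\Psi$ have
their free variables among two corresponding blocks $\bar y$ and~$\bar z$.
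Closeness is absolute between models of set theory.

The property that we shall preserve is the following.
The family $\calF$ is \emph{flexible} if for every~$m$, every finite~$\Psi$ and
every sequence $\langle\bar f_\xi:\xi<\omega_1\rangle$ of $m$-tuples
from~$\calF$ there are $\xi<\eta$ such that $\bar f_\xi$ and $\bar f_\eta$ are
$\Psi$-close.
The empty family is convergent and flexible.

A partial order is \emph{tame} for~$\calF$ if, given $m$, $\Psi$ and the
$\bar f_\xi$ as above together with conditions $q_\xi$, there are $\xi<\eta$ such
that $q_\xi$ and $q_\eta$ are compatible and $\bar f_\xi$ and $\bar f_\eta$ are
$\Psi$-close.

\begin{lemma}\label{lemma.tame}
A partial order that is tame for~$\calF$ is ccc and forces that $\calF$ is
flexible. If $\calF$ is flexible then every Knaster partial order is tame
for~$\calF$.
\end{lemma}

\begin{proof}
The case $m=0$ of tameness is the ccc.
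If $q$ forces that a sequence of tuples is a counterexample to flexibility
for~$\Psi$, choose $q_\xi\le q$ deciding the $\xi$th tuple; this contradicts
tameness.
For the last statement, first pass to an uncountable set of indices on which the
$q_\xi$ are pairwise compatible and then use flexibility.
\end{proof}

\subsection*{Realizing a type}

Let $\calF$ be convergent.
A \emph{type} over~$\calF$ is a set~$\tau$ of formulas $\phi(x,\bar f)$, with
parameters from~$\calF$, such that $\exists x\,\theta$ holds in the limit for
every finite conjunction~$\theta$ of members of~$\tau$.
It is \emph{complete} if it contains each such formula or its negation; it is
then closed under conjunctions.
By convergence and Zorn's lemma every type extends to a complete one.
For $\phi=\phi(x,\bar f)$ put
$$
\phi[k]=\{a\in A:\frakA\models\phi(a,\bar f(k))\}.
$$
A function $g\in A^\omega$ \emph{realizes} $\tau$ if for every $\phi\in\tau$ we
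have $g(k)\in\phi[k]$ for all but finitely many~$k$.
If $\tau$ is complete and $g$ realizes it then $\calF\cup\{g\}$ is convergent.

For a complete type $\tau$ we define a partial order~$\QQ(\tau)$; it generalizes
the usual forcing for filling a gap in~$\omega^\omega$.
A condition is a sequence $C=\langle C_k:k\in\omega\rangle$ of non-empty subsets
of~$A$ for which there are a finite sequence $s$ in~$A$ and a formula
$\phi\in\tau$ such that
$$
C_k=\{s(k)\}\text{ for }k\in\dom s
\quad\text{and}\quad
C_k=\phi[k]\text{ for }k\notin\dom s .
$$
We call $\langle s,\phi\rangle$ a \emph{description} of~$C$.
We put $D\le C$ if $D_k\subseteq C_k$ for all~$k$.
Note that $|\QQ(\tau)|\le|\calF|+\aleph_0$.

Given a condition described by $\langle s,\phi\rangle$ and a formula
$\psi\in\tau$, the set $(\phi\land\psi)[k]$ is non-empty for all large~$k$.
So the condition has extensions described by $\langle t,\phi\land\psi\rangle$
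with $t$ as long as we please.
It follows that $\QQ(\tau)$ adds a function~$g$ that realizes~$\tau$, and that
each condition~$C$ forces $g(k)\in C_k$ for all~$k$.

For a finite set $\Psi$ of formulas let $\exists x\Psi$ be the finite set of all
formulas $\exists x\,\theta$, where $\theta$ is a conjunction that contains, for
each $\psi\in\Psi$, one of $\psi$ and~$\lnot\psi$.
The next lemma says that $g$ can be added without creating new errors, while its
values at the old errors are prescribed.

\begin{lemma}\label{lemma.step}
Let $\bar h$ be a tuple from~$\calF$ and let $\Psi$ be a finite set of formulas
in $x$ and variables for~$\bar h$.
Let $K$ be a finite set with $\Err(\exists x\Psi,\bar h)\subseteq K\subseteq\omega$,
and let $v:K\to A$. Then there is $D\in\QQ(\tau)$ such that
\begin{enumerate}
\item $D$ forces $g\restr K=v$ and\/ $\Err(\Psi,g\bar h)\subseteq K$;
\item $D\le C$ whenever $v(k)\in C_k$ for all $k\in K$ and $C$ has a description
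      $\langle s,\phi(x,\bar h)\rangle$ with $\dom s\subseteq K$ and
      $\phi\in\Psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta\in\tau$ be the conjunction of those formulas $\psi(x,\bar h)$ and
$\lnot\psi(x,\bar h)$, with $\psi\in\Psi$, that belong to~$\tau$.
Then $\exists x\,\theta$ holds in the limit, and so $\theta[k]\ne\emptyset$ for
every $k\notin K$.
Choose $n$ with $K\subseteq n$.
Put $D_k=\{v(k)\}$ for $k\in K$, let $D_k$ be a one-point subset of $\theta[k]$
for $k\in n\setminus K$, and put $D_k=\theta[k]$ for $k\ge n$.

For $k\notin K$ the condition $D$ forces $g(k)\in\theta[k]$.
As $\theta$ records the limit values of the members of~$\Psi$ at $g\bar h$, this
gives~(1).
In (2) the formula $\phi(x,\bar h)$ is a conjunct of~$\theta$, so
$D_k\subseteq\phi[k]=C_k$ for $k\notin K$; for $k\in K$ we have
$D_k\subseteq C_k$ by assumption.
\end{proof}

\begin{lemma}\label{lemma.successor}
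If $\calF$ is flexible then $\QQ(\tau)$ is ccc and forces that $\calF\cup\{g\}$
is flexible.
\end{lemma}

\begin{proof}
Let conditions $C^\xi$ and $m$-tuples $\bar f_\xi$ from~$\calF$ be given for
$\xi<\omega_1$, as well as a finite set~$\Psi$ of formulas in $x,\bar y,\bar z$.
We find $\xi<\eta$ and $D\le C^\xi,C^\eta$ such that $D$ forces
$$
\bar f_\xi(k)=\bar f_\eta(k)
\quad\text{for all }k\in\Err(\Psi,g\bar f_\xi\bar f_\eta).
\eqno(*)
$$
This gives the ccc. It also gives flexibility.
For if some condition forces a counterexample, we let $C^\xi$ be an extension
that decides its $\xi$th tuple, and thin out so that $g$ always occupies the same
positions. We then substitute $x$ for the variables at those positions, and $(*)$
is a contradiction.

Lengthening the tuples or enlarging $\Psi$ only strengthens~$(*)$.
So, after thinning out, we may assume that $C^\xi$ has the description
$\langle s,\phi(x,\bar f_\xi)\rangle$, with $s$ and~$\phi$ independent of~$\xi$.
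We may also assume that $\bar f_\xi(k)$ is independent of~$\xi$ for $k\in\dom s$,
and that $\phi(x,\bar y)$ and $\phi(x,\bar z)$ belong to~$\Psi$.

Choose $\xi<\eta$ such that $\bar f_\xi$ and $\bar f_\eta$ are
$\exists x\Psi$-close, and put
$$
K=\dom s\cup\Err(\exists x\Psi,\bar f_\xi\bar f_\eta).
$$
For $k\in K$ we have $\bar f_\xi(k)=\bar f_\eta(k)$, hence $C^\xi_k=C^\eta_k$;
pick $v(k)$ in this set.
Lemma~\ref{lemma.step}, applied to $\bar h=\bar f_\xi\bar f_\eta$, provides~$D$.
\end{proof}

\subsection*{Iterating}

We consider finite-support iterations
$\langle\PP_\alpha,\dot\QQ_\alpha:\alpha<\delta\rangle$, with limit
$\PP_\delta$, of the following kind.
A set $T\subseteq\delta$ is given in the ground model.
Each stage $\alpha\in T$ adds a function $g_\alpha\in A^\omega$, and we put
$\calF_\alpha=\{g_\beta:\beta\in T\cap\alpha\}$.
\begin{itemize}
\item If $\alpha\in T$ then $\QQ_\alpha=\QQ(\tau_\alpha)$ for a complete type
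      $\tau_\alpha$ over~$\calF_\alpha$, and $g_\alpha$ is the generic function.
\item If $\alpha\notin T$ then $\QQ_\alpha$ is tame for~$\calF_\alpha$.
\end{itemize}
For a finite $a\subseteq T$ we let $\bar g_a$ be the tuple
$\langle g_\gamma:\gamma\in a\rangle$, in increasing order of the indices.

Let us say that a condition $p$ is \emph{determined on}~$a$ if
$T\cap\supp p\subseteq a$ and for each $\gamma\in a$ there are $s$ and~$\phi$ in
the ground model such that $p\restr\gamma$ forces that
$\langle s,\phi(x,\bar g_{a\cap\gamma})\rangle$ is a description of~$p(\gamma)$.
The trivial condition is described by $\langle\emptyset,x=x\rangle$.

For every $p$ and every finite $b\subseteq T$ some extension of $p$ is determined
on a finite set that contains~$b$.
This follows by induction on $\gamma=\max(b\cup\supp p)$.
If $\gamma\in T$, extend $p\restr\gamma$ so that it decides a description of
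$p(\gamma)$, including the stages at which its parameters were added.
Then apply the inductive hypothesis to this extension and to the union of
$b\cap\gamma$ with the set of those stages.
If $\gamma\notin T$, apply the hypothesis to $p\restr\gamma$ and~$b$.

\begin{lemma}\label{lemma.iteration}
In an iteration of this kind $\PP_\delta$ is ccc and forces that $\calF_\delta$
is convergent and flexible.
\end{lemma}

\begin{proof}
We use induction on~$\delta$.
Lemmas~\ref{lemma.tame} and~\ref{lemma.successor} take care of successor steps,
so let $\delta$ be a limit.
The ccc and convergence are clearly preserved.
Suppose that $p$ forces that a certain $\omega_1$-sequence of tuples is a
counterexample to flexibility for~$\Psi$.

\smallskip
\emph{Thinning out.}
For each $\xi$ choose $p_\xi\le p$ that decides the stages at which the entries
of the $\xi$th tuple were added, and that is determined on a set~$a_\xi$
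containing these stages.
We may assume that the $a_\xi$ have the same size and that the $\xi$th tuple sits
in $\bar g_{a_\xi}$ in the same way for all~$\xi$.
After renaming the variables of~$\Psi$ it suffices to find $\xi<\eta$ and
$r\le p_\xi,p_\eta$ such that $r$ forces $\bar g_{a_\xi}$ and $\bar g_{a_\eta}$
to be $\Psi$-close.
We may also assume that, for each~$j$, the pair $\langle s,\phi\rangle$ that
belongs to the $j$th element of~$a_\xi$ does not depend on~$\xi$.
Let $n$ exceed the lengths of these finitely many sequences~$s$.

Put $b_\xi=a_\xi\cup\supp p_\xi$; we may assume that these sets have the same
size. We claim that we can thin out so that, for some $\beta<\delta$,
$$
\text{every element of }b_\xi\setminus\beta\text{ is below every element of }
b_\eta\setminus\beta\quad\text{whenever }\xi<\eta .
$$
Let $j$ be maximal such that for some $\beta<\delta$ uncountably many $b_\xi$
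have at least $j$ elements below~$\beta$. Fix such a $\beta$ and keep only those
indices. If $j=|b_\xi|$ we are done.
Otherwise, for each $\beta'<\delta$ only countably many $b_\xi$ have more than $j$
elements below~$\beta'$. Then $\delta$ has uncountable cofinality and we can
select the required subsequence by recursion.
Finally we make $l=|a_\xi\setminus\beta|$ independent of~$\xi$.

\smallskip
\emph{Projecting the formulas.}
Write the two blocks of variables of~$\Psi$ as
$$
\bar y,x_1,\dots,x_l\quad\text{and}\quad\bar z,x_{l+1},\dots,x_{2l},
$$
where $\bar y$ and $\bar z$ correspond to the stages below~$\beta$.
For $1\le i\le l$ take the formula in the description at the $i$th element of
$a_\xi\setminus\beta$.
Let $\phi_i$ be this formula written in the variables $\bar y,x_1,\dots,x_i$,
with $x_i$ in the role of~$x$.
Let $\phi_{l+i}$ be the same formula written in
$\bar z,x_{l+1},\dots,x_{l+i}$.
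By downward recursion choose finite sets $\Psi_i$ of formulas in
$\bar y,\bar z,x_1,\dots,x_i$, for $0\le i\le 2l$, such that
$$
\Psi\subseteq\Psi_{2l},\qquad\text{and}\qquad
\phi_i\in\Psi_i\ \text{ and }\ \exists x_i\Psi_i\subseteq\Psi_{i-1}
\quad(1\le i\le2l).
$$
These sets do not depend on~$\xi$.

\smallskip
\emph{Below $\beta$.}
Since $\PP_\beta$ is ccc, some generic filter $G$ on~$\PP_\beta$ contains
$p_\xi\restr\beta$ for uncountably many~$\xi$.
In $V[G]$ put $\bar f_\xi=\bar g_{a_\xi\cap\beta}$.
For uncountably many of these indices the tuples $\bar f_\xi$ agree at all $k<n$.
As $\calF_\beta$ is flexible, there are $\xi<\eta$ among them such that
$\bar f_\xi$ and $\bar f_\eta$ are $\Psi_0$-close.
So there are a finite set $K\supseteq n$ and a condition $r_0\in G$ that extends
$p_\xi\restr\beta$ and $p_\eta\restr\beta$ and forces
$$
\Err(\Psi_0,\bar f_\xi\bar f_\eta)\subseteq K
\quad\text{and}\quad
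\bar f_\xi(k)=\bar f_\eta(k)\text{ for all }k\in K .
\eqno(\dag)
$$

\smallskip
\emph{Above $\beta$.}
Enumerate $a_\xi\setminus\beta$ as $\gamma_1<\dots<\gamma_l$ and
$a_\eta\setminus\beta$ as $\gamma_{l+1}<\dots<\gamma_{2l}$.
Together these form an increasing sequence.
We define $r\le p_\xi,p_\eta$ by recursion, starting with $r\restr\beta=r_0$.
Above~$\beta$ the supports of $p_\xi$ and $p_\eta$ are disjoint, so at a stage
other than the~$\gamma_i$ we simply copy whichever of them is non-trivial there.
At $\gamma_i$ we make sure that $r\restr(\gamma_i+1)$ forces
\begin{enumerate}
\item[(a$_i$)]
 $\Err(\Psi_i,\bar f_\xi\bar f_\eta g_{\gamma_1}\cdots g_{\gamma_i})\subseteq K$;
\item[(b$_i$)] $g_{\gamma_i}\restr K=g_{\gamma_{i-l}}\restr K$, if $i>l$.
\end{enumerate}
Note that (a$_0$) is part of~$(\dag)$.

Work in an extension by $\PP_{\gamma_i}$ below $r\restr\gamma_i$, and let
$\bar h=\bar f_\xi\bar f_\eta g_{\gamma_1}\cdots g_{\gamma_{i-1}}$.
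By (a$_{i-1}$) we have $\Err(\exists x_i\Psi_i,\bar h)\subseteq K$.
Let $C=p_\xi(\gamma_i)$ if $i\le l$ and $C=p_\eta(\gamma_i)$ if $i>l$.
We need a function $v$ with $v(k)\in C_k$ for all $k\in K$.

If $i\le l$ we take any such function.
If $i>l$ we take $v=g_{\gamma_{i-l}}\restr K$.
To see that this choice is allowed, compare $C$ with $C'=p_\xi(\gamma_{i-l})$.
Their descriptions have the same sequence and the same formula.
By $(\dag)$ and the earlier instances of~(b), their parameters take the same
values at every $k\in K$.
So $C_k=C'_k$ for $k\in K$, and $g_{\gamma_{i-l}}(k)\in C'_k$ because
$r\restr\gamma_i$ extends $p_\xi\restr\gamma_i$.

Since $n\subseteq K$ and $\phi_i\in\Psi_i$, Lemma~\ref{lemma.step} gives a
condition $D\le C$ that forces (a$_i$) and $g_{\gamma_i}\restr K=v$.
We let $r(\gamma_i)$ be a name for~$D$.

In the end $r$ forces that $\Err(\Psi,\bar g_{a_\xi}\bar g_{a_\eta})\subseteq K$
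and that the two tuples agree on~$K$.
So it forces them to be $\Psi$-close, which is the desired contradiction.
\end{proof}

\subsection*{The model}

\begin{proof}[Proof of Theorem~\ref{thm.asymptotic}]
The cardinal $\kappa$ is regular.
We perform an iteration as above of length~$\kappa$, with $T$ the set of even
ordinals below~$\kappa$ and with iterands of size less than~$\kappa$.
By the ccc, every bounded subset of~$\kappa$ in the final model appears at an
intermediate stage. As $\kappa^{<\kappa}=\kappa$, the usual bookkeeping lets us
arrange the following.
\begin{itemize}
\item Every type over $\calF_\kappa$ of size less than~$\kappa$ is contained in
      $\tau_\alpha$ for some $\alpha\in T$.
\item Every partial order on an ordinal below~$\kappa$ is considered at cofinally
      many odd stages~$\alpha$. It is used as $\QQ_\alpha$ if it is tame
      for~$\calF_\alpha$ at that stage, and otherwise $\QQ_\alpha$ is trivial.
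\end{itemize}
We work in the final model.
There $\calF_\kappa$ is convergent and flexible by Lemma~\ref{lemma.iteration},
and every type over it of size less than~$\kappa$ is realized by one of its
members.

Let $P$ be a Knaster partial order and let fewer than $\kappa$ dense subsets be
given. Passing to an elementary substructure we may assume that $P$ is a partial
order on an ordinal below~$\kappa$.
By Lemma~\ref{lemma.tame} it is tame for~$\calF_\kappa$.
Compatibility in~$P$ and closeness are absolute and $\omega_1$ is preserved, so
$P$ is tame for~$\calF_\alpha$ at every stage~$\alpha$ at which it is present.
It was therefore used at a stage at which the dense sets were present too, and
some filter meets them all.
Applied to Cohen forcing this gives $\cee\ge\kappa$, and counting names gives
$\cee\le\kappa$. Thus $\cee=\kappa$ and $\MA$ holds for Knaster partial orders.

Finally, let $\Sigma$ be a finitely solvable system in unknowns $x_\alpha$, where
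$\alpha<\kappa$. We may assume that $\Sigma$ is maximal among such systems.
It is then closed under conjunction and existential quantification, and its
sentences are true in~$\frakA$.
By recursion we choose $f_\alpha\in\calF_\kappa$ such that every formula
of~$\Sigma$ whose unknowns have been dealt with holds in the limit when each
$x_\beta$ is replaced by~$f_\beta$.

At step $\alpha$ take the formulas of $\Sigma$ whose unknowns have index at
most~$\alpha$, and replace $x_\beta$ by $f_\beta$ for $\beta<\alpha$.
The resulting set is a type in the variable~$x_\alpha$, because for each finite
conjunction~$\theta$ of these formulas $\exists x_\alpha\theta$ belongs
to~$\Sigma$ and involves only earlier unknowns.
This type has size less than~$\kappa$; let $f_\alpha\in\calF_\kappa$ realize it.
The assignments $x_\alpha\mapsto f_\alpha(k)$, for $k\in\omega$, form an
asymptotic solution of~$\Sigma$.
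\end{proof}

\section{Further remarks}
\label{sec.remarks}

\subsection{Separable non-images}

Theorem~\ref{thm.equiv} converts every failure of universality into a separable
example. Under $\OCA$ the space $(\omega\times(\omega+1))^*$ is not an
$\Nstar$-image~\cite{DH99}, so Corollary~\ref{cor.Nstar} gives a new proof that
$\OCA$ yields a separable non-image.
In the Cohen model the long segment of length~$\omega_2$ is not an
$\Hstar$-image~\cite{DH01}, so some $W_u$ is not one either.
More generally, this happens whenever $\CH$ fails and $\mathcal P(\omega)/\mathit{fin}$
has no well-ordered chain of type~$\omega_2$, because then the ordinal space
$\omega_2+1$ is not an $\Nstar$-image.
It is also shown in~\cite{DH01} that under $\PFA$ the continuum $\II_u$ is not an
$\Hstar$-image if $u$ is $\cee$-saturated.
By Proposition~\ref{prop.whisker} the same holds for~$W_u$.

\subsection{The shift}

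Let $\sigma:\Nstar\to\Nstar$ be induced by $n\mapsto n+1$.
Let $X$ be a non-empty compact Hausdorff space and $f:X\to X$ a continuous map.
The system $\langle X,f\rangle$ is \emph{chain transitive} if for all $x,y\in X$
and every open cover there are points $x=w_0,\dots,w_l=y$, with $l\ge1$, such that
for each $j<l$ some member of the cover contains both $f(w_j)$ and~$w_{j+1}$.
Every quotient of $\langle\Nstar,\sigma\rangle$ is chain transitive.
Brian~\cite{Brian} proved the converse for systems of weight at most~$\aleph_1$
or less than~$\mathfrak p$, and hence for weight~$\cee$ under~$\CH$.

\begin{theorem}
In the model constructed for Theorem~\ref{thm.universal}, every chain transitive
system of weight at most~$\cee$ is a quotient of $\langle\Nstar,\sigma\rangle$.
\end{theorem}

\begin{proof}
Embed $X$ in~$\II^{\cee}$ and then, by $x\mapsto\langle f^i(x):i\in\omega\rangle$,
in $\II^S$, where $S=\cee\times\omega$.
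Now $f$ is the restriction of the map~$L$ given by
$L(y)(\alpha,i)=y(\alpha,i+1)$. Fix $z\in X$.

Take unknowns $x_s$ for $s\in S$, and one more unknown~$x_*$.
An assignment codes points $y_0,\dots,y_{l-1}$ of~$\II^S$ as follows.
The number $l$ is the length of~$x_*$, and $y_j(s)$ is the $j$th term of $x_s$ if
$x_s$ has length~$l$, and $0$ otherwise.
For finite $E\subseteq S$ and rational $\epsilon>0$ choose rational
$\epsilon$-approximations $R$ of~$\pi_E[X]$ and $r$ of~$\pi_E(z)$, as in the proof
of Theorem~\ref{thm.universal}. We require that
\begin{itemize}
\item $d_H(\{\pi_E(y_j):j<l\},R)<2\epsilon$;
\item $d(\pi_E(L(y_j)),\pi_E(y_{j+1}))<\epsilon$ for $j<l-1$;
\item $\pi_E(y_0)$ and $\pi_E(L(y_{l-1}))$ are at distance less than $2\epsilon$
      from~$r$.
\end{itemize}
These are arithmetical conditions on finitely many unknowns.
To satisfy finitely many of them, take a chain from $z$ to~$z$, for a fine enough
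cover, that passes through a dense enough finite subset of~$X$.
Drop its last point and approximate the coordinates by rationals.

Concatenate the finite sequences coded by an asymptotic solution.
We obtain a map $y:\omega\to\II^S$ whose set of cluster points is~$X$ and for
which $y(k+1)-L(y(k))$ tends to~$0$ in every coordinate.
So $\beta y$ maps $\Nstar$ onto~$X$, and $\beta y\circ\sigma=f\circ\beta y$
on~$\Nstar$.
\end{proof}

\subsection{Two questions}

The result of~\cite{BFZ} on~$\Nstar$ is stated with all of~$\MA$.
We have not obtained this for~$\Hstar$: our iteration admits every tame partial
order, but we do not know how to deal with the remaining ccc partial orders.

\begin{question}
Is the universality of $\Hstar$ consistent with $\MA+\lnot\CH$?
\end{question}

Faulkner asked whether a continuum that is an $\Nstar$-image must be an
$\Hstar$-image, and \cite{DH08} gives a consistent negative answer.
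The converse of Corollary~\ref{cor.Nstar} would be a global form of the positive
one. By Theorem~\ref{thm.equiv} it is a question about the spaces~$W_u$ alone.

\begin{question}
If $\Nstar$ is universal, must $\Hstar$ be universal?
\end{question}

\begin{thebibliography}{99}

\bibitem{AvEB}
J.~M. Aarts and P. van Emde Boas,
\emph{Continua as remainders in compact extensions},
Nieuw Arch. Wisk. (3) \textbf{15} (1967), 34--37.

\bibitem{BFZ}
J. Baumgartner, R. Frankiewicz and P. Zbierski,
\emph{Embedding of Boolean algebras in $P(\omega)/\mathrm{fin}$},
Fund. Math. \textbf{136} (1990), 187--192.

\bibitem{Brian}
W. Brian,
\emph{Abstract $\omega$-limit sets},
J. Symb. Log. \textbf{83} (2018), 477--495; arXiv:1605.01385.

\bibitem{DH99}
A. Dow and K.~P. Hart,
\emph{$\omega^*$ has (almost) no continuous images},
Israel J. Math. \textbf{109} (1999), 29--39.

\bibitem{DH01}
A. Dow and K.~P. Hart,
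\emph{A universal continuum of weight $\aleph$},
Trans. Amer. Math. Soc. \textbf{353} (2001), 1819--1838.

\bibitem{DH08}
A. Dow and K.~P. Hart,
\emph{A separable non-remainder of $\HH$},
Proc. Amer. Math. Soc. \textbf{136} (2008), 4057--4063.

\bibitem{DH15}
A. Dow and K.~P. Hart,
\emph{On subcontinua and continuous images of $\beta\R\setminus\R$},
Topology Appl. \textbf{195} (2015), 93--106.

\bibitem{Eng}
R. Engelking,
\emph{General Topology}, 2nd ed., Heldermann, Berlin, 1989.

\bibitem{Hart}
K.~P. Hart,
\emph{The \v{C}ech-Stone compactification of the real line},
Recent Progress in General Topology, North-Holland, Amsterdam, 1992, 317--352.

\bibitem{Kunen}
K. Kunen,
\emph{Set Theory. An Introduction to Independence Proofs},
North-Holland, Amsterdam, 1980.

\bibitem{Laver}
R. Laver,
\emph{Linear orders in $(\omega)^\omega$ under eventual dominance},
Logic Colloquium '78, North-Holland, Amsterdam, 1979, 299--302.

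\bibitem{Par}
I.~I. Parovi\v{c}enko,
\emph{A universal bicompact of weight $\aleph$},
Soviet Math. Dokl. \textbf{4} (1963), 592--595.

\end{thebibliography}

\end{document}
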